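# Sharp total variation and Wasserstein rates in the free multiplicative central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of convergence in the free multiplicative central limit theorem for factors that need not be bounded or identically distributed. For the products $g(x_1/\sqrt n)\cdots g(x_n/\sqrt n)$ studied by Banna, Gilliers and Tseng, with $g\in C^{2,\gamma}$, we obtain the optimal rate $n^{-\gamma/2}$ in total variation from $2+\gamma$ moments. The previous rate was $n^{-\min(\gamma/16,1/20)}$, in the weaker Kolmogorov distance and with more than six moments. We also prove sharp $W_r$ bounds for $1\le r\le\infty$. A limiting case strengthens the additive free Berry–Esseen theorem of Maejima and Sakuma from Kolmogorov distance to total variation.

## 1. Introduction

Write $d_K$, $d_{TV}$ and $W_r$ for the Kolmogorov, total variation and Wasserstein distances. Let $\mathrm{sc}$ be the standard semicircle law, and put
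$$\lambda_\theta=\mathrm{sc}\boxplus \mathrm{Unif}[-\theta,\theta].$$
If $Y\sim\lambda_\theta$, then $e^{2\theta Y}$ has the free multiplicative semicircular law with parameter $\theta$ [Ho]. Let $\nu_\theta$ be the law of its square root $e^{\theta Y}$.

### 1.1 Known results

Let $x_i$ be free, self-adjoint and centred, with variance $\sigma^2>0$ under a trace $\varphi$. Set
$$\pi_n=g(x_1/\sqrt n)\cdots g(x_n/\sqrt n).$$
To my knowledge, the only known rates for the law of $|\pi_n|$ are those of Banna, Gilliers and Tseng [BGT, Theorem 1.1 and its corollaries]. They assume $g\in C^{2,\gamma}$, $g(0)=1$, $g'(0)=g''(0)\in\mathbb R\setminus\{0\}$ and $\varphi(g(x_i/\sqrt n))\ge1$. They also require bounded moments of some order greater than 6, and integrability of Hölder seminorms of $g$ and $g''$.

Their bound for $W_r$ is $C(1+\|\pi_n\|_{\max(8,r+1)})^{6/r}n^{-\beta}$, up to logarithms. Always $\beta\le\gamma/8$, and $\beta=\gamma/(12r)$ for $r\ge4$. Their Kolmogorov rate is $n^{-\min(\gamma/16,1/20)}$. Convergence of densities is studied qualitatively in [AWZ, BHWZ].

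For free sums, Maejima and Sakuma [MS] recently bounded $d_K$ by a constant times the Lyapunov fraction, improving on [CG1, Ne]. Total variation rates were known for identically distributed summands under additional assumptions [CG2].

### 1.2 New results

Fix $\Theta>0$ and let $0<\theta\le\Theta$. Let $\xi_1,\dots,\xi_n$ be classical random variables with values in $[-\infty,\infty)$. Only their individual laws matter. Let $\mu_i$ be the law of $a_i=e^{2\theta\xi_i}$, and put
$$\mu=\mu_1\boxtimes\cdots\boxtimes\mu_n .$$
Let $\nu$ and $\lambda$ be the images of $\mu$ under $a\mapsto\sqrt a$ and $a\mapsto(\log a)/(2\theta)$. Thus $\nu$ is the law of $|T_1\cdots T_n|$ whenever the $T_i$ are $*$-free in a tracial space and $|T_i|^2\sim\mu_i$.

Let $\bar\xi_i=\xi_i$ if $|\xi_i|\le1$, and $\bar\xi_i=0$ otherwise. Define
$$A_k=\sum_i\mathbb E\bar\xi_i^{\,k},\qquad Q_i=\mathbb E(\xi_i^4\wedge1),\qquad \delta_i=|\mathbb E\bar\xi_i|+\mathbb E(\xi_i^2\wedge1),$$
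$$Q=\sum_iQ_i,\qquad \eta=\sum_i\delta_i^2,\qquad D=|A_1|+|A_2-1|+|A_3|+Q+\eta .$$

Except in statements about $\pi_n$, the positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\Theta$.

**Theorem 1.** We have $d_{TV}(\nu,\nu_\theta)\le CD$. If $D\le c$, then
$$d_K(\nu,\nu_\theta)+\eta\ \asymp\ d_{TV}(\nu,\nu_\theta)+\eta\ \asymp\ D,$$
and also $D\le C_\theta\,(W_1(\nu,\nu_\theta)+\eta)$, where $C_\theta$ may depend on $\theta$ as well.

No moments are assumed. In the usual scaling $\eta=O(1/n)$. This term cannot be dropped, because the $\mu_i$ may be $\boxtimes$-roots of the limit law.

**Theorem 2.** There are $\varepsilon\in(0,1)$ and $L_*>0$, depending only on $\Theta$, such that the following holds when $D\le c$. For $1\le r<\infty$ put
$$P=\sum_i\mathbb P(|\xi_i|>\varepsilon),\qquad \tau_r=\sum_i\mathbb E\big[1+a_i^{r/2};\,|\xi_i|>\varepsilon\big].$$

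(a) If $P=0$, then $W_\infty(\lambda,\lambda_\theta)+W_\infty(\nu,\nu_\theta)\le CD$.

(b) If $\tau_2\le1$, then
$$c\Big(\sum_i\mathbb E[a_i^{r/2};\,a_i>L_*]\Big)^{1/r}\le W_r(\nu,\nu_\theta)\le C\big(D+\tau_r^{1/r}\big).$$

(c) If $p>r$ and $\|\nu\|_p=(\int s^p\,d\nu)^{1/p}<\infty$, then
$$W_r(\nu,\nu_\theta)\le C\big(D+(1+\|\nu\|_p)P^{1/r-1/p}\big).$$

For the model of [BGT] these theorems give the following.

**Theorem 3.** Let $0<\gamma\le1$. Let $g:\mathbb R\to\mathbb C$ be Borel, with
$$g(t)=1+g_1t+\tfrac12g_2t^2+O(|t|^{2+\gamma})\quad(t\to0),\qquad \operatorname{Re}g_1\ne0 .$$
Let the $x_i$ be as in §1.1, possibly unbounded, with $\sup_i\varphi(|x_i|^q)<\infty$ for some $q\ge2+\gamma$. Put
$$\theta=\sigma|\operatorname{Re}g_1|,\qquad b=\tfrac12\sigma^2\operatorname{Re}(g_2-g_1^2).$$
Then, for all large $n$, the distances between the law of $|\pi_n|$ and the law of $e^{b+\theta Y}$ satisfy:

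1. $d_{TV}\le Cn^{-\gamma/2}$.
2. $W_r\le C\big(n^{-\gamma/2}+(1+\|\pi_n\|_p)\,n^{-(q/2-1)(1/r-1/p)}\big)$ for $1\le r<p<\infty$.
3. If $|g(t)|\le C(1+|t|)^k$ and $q\ge k\max(r,2)$, then $W_r\le C(n^{-\gamma/2}+n^{-(q-2)/(2r)})$.
4. If $|g(t)|\le Ce^{C|t|}$ and $\sup_i\varphi(e^{\alpha|x_i|})<\infty$ for some $\alpha>0$, then $W_r=O(n^{-\gamma/2})$ for each $r<\infty$.
5. If $\sup_i\|x_i\|<\infty$, then $W_\infty\le Cn^{-\gamma/2}$.

The exponent $\gamma/2$ cannot be increased in any of these statements. Neither can the exponent $(q-2)/(2r)$ in item 3.

The hypotheses of [BGT] imply those of items 1 and 2 with $q=6$. Taking $p=8$ gives the exponent $\min(\gamma/2,\,2/r-1/4)$. This strictly exceeds theirs for $1\le r\le7$, and for $r\le6$ our normalising factor is also no larger. For $r\ge7$ their normalised statement needs further hypotheses (Remark 10).

Their two examples are $g=\exp$ with an exponential moment, and $g(t)=1+t+t^2/2$. In both, items 3 and 4 give $n^{-1/2}$ for every finite $r$. The second example needs only $2\max(r,2)$ moments.

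For $\gamma=1$ the exponents compare as follows.

| Distance | [BGT] | This paper |
|---|---|---|
| $d_K$ | $1/20$ | $1/2$ |
| $d_{TV}$ | none | $1/2$ |
| $W_1$ | $1/10$ | $1/2$ |
| $W_2$ | $1/12$ | $1/2$ |
| $W_r$, $r>4$, in their two examples | $1/(12r)$ | $1/2$ |
| $W_\infty$, uniformly bounded $x_i$ | none | $1/2$ |

The dilation $e^b$ equals 1 in both examples. It is absent from [BGT, Theorem 1.1] but is needed in general, in agreement with the cumulant formula in their appendix.

**Corollary 4.** Let the $\xi_i$ be real and centred, with laws $\lambda_i$ and $\sum_i\mathbb E\xi_i^2=1$. Put $\Lambda=\sum_i\mathbb E[\xi_i^2(|\xi_i|\wedge1)]$. Then $d_{TV}(\nu,\nu_\theta)\le C\Lambda$. Moreover, with an absolute constant,
$$d_{TV}(\lambda_1\boxplus\cdots\boxplus\lambda_n,\ \mathrm{sc})\le C\Lambda\le C\sum_i\mathbb E|\xi_i|^{2+\delta}\qquad(0<\delta\le1).$$

The last display with $d_K$ in place of $d_{TV}$ is the main result of [MS].

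**Method and credit.** We solve the subordination equations directly on the real axis, outside an edge region of mass $O(D)$. To first order, a large value of $\xi_i$ changes the density by the derivative of an angle, and this angle has uniformly bounded variation. No smoothing inequality is needed.

The fixed-point view of subordination is due to Belinschi and Bercovici [BB], and the boundary curve to Biane [B1]. Perturbing the inverse transform of small bounded variables, as in §5, follows [BV2, MS]. The two-sided form of Theorem 1 is modelled on the classical theorem of Hall and Barbour [HB].

## 2. An inversion principle

For a probability measure $\rho\ne\delta_0$ on $[0,\infty)$, put
$$M_\rho(z)=\int\frac{t}{z-t}\,d\rho(t),\qquad f_\rho=1+\frac1{M_\rho},\qquad \beta_\rho(z)=\frac z{f_\rho(z)}=z-\Big(\int\frac{d\rho(t)}{z-t}\Big)^{-1}.$$
Logarithms and arguments are principal. We use four standard facts.

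**(F1)** ([B2, BB], written in the reciprocal variable.) For each $z\in\mathbb C^+$ there are $z_1,z_2\in\mathbb C^+$ with $\arg z_j\ge\arg z$ and
$$f_{\rho_1}(z_1)=f_{\rho_2}(z_2)=f_{\rho_1\boxtimes\rho_2}(z)=z_1z_2/z.$$
For compactly supported measures, the germ at infinity of $f_\rho^{-1}(f)/f$ is multiplicative under $\boxtimes$. This is the multiplicativity of the $S$-transform.

**(F2)** ([BV1, §4].) We have $d_K(\boxtimes_i\rho_i,\boxtimes_i\rho_i')\le\sum_id_K(\rho_i,\rho_i')$, and likewise for $\boxplus$. Also, $\boxtimes$ preserves the stochastic order.

**(F3)** (Nevanlinna representation.) Unless $\rho$ is a point mass, $\operatorname{Im}\beta_\rho<0$ on $\mathbb C^+$. If $\rho$ is supported in $[0,L]$ with mean $m$ and variance $v$, then $\beta_\rho(z)=m+\int(z-t)^{-1}d\varsigma(t)$ for a positive measure $\varsigma$ on $[0,L]$ of mass $v$.

**(F4)** ([B1].) Let $\rho$ be a probability measure on $\mathbb R$. Then $\rho\boxplus\mathrm{sc}$ is absolutely continuous. For each nonreal $\zeta$ with $\int|\zeta-t|^{-2}d\rho(t)=1$, its density at the real point $\zeta+\int(\zeta-t)^{-1}d\rho(t)$ is $|\operatorname{Im}\zeta|/\pi$. The density vanishes elsewhere.

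The first lemma says that any solution of the subordination equations is the correct one.

**Lemma 5.** Suppose $z_i\in\mathbb C^+$ and $f_{\rho_i}(z_i)=f$ for $1\le i\le n$. Put $\ell=\log f+\sum_i(\log z_i-\log f)$. If $\operatorname{Im}\ell>0$, then $\operatorname{Im}\ell<\pi$ and $f_{\rho_1\boxtimes\cdots\boxtimes\rho_n}(e^\ell)=f$.

*Proof.* On $\mathbb C^+$ we have $\operatorname{Im}M_\rho<0$. Together with (F3) this gives
$$\arg v\le\arg f_\rho(v)<\pi\qquad(v\in\mathbb C^+),$$
with strict inequality unless $\rho$ is a point mass. So the partial sums defining $\ell$ have nonincreasing imaginary parts, all in $(0,\pi)$. By induction it suffices to treat $n=2$.

Put $z=z_1z_2/f$. If $\rho_2=\delta_a$, then $z=az_1$ and the claim is immediate. The same holds with the indices exchanged.

Otherwise let $V=\{v:\arg z<\arg v<\pi\}$ and $K_j(v)=zf_{\rho_j}(v)/v$. Each $K_j$ maps $\{\arg z\le\arg v<\pi\}$ continuously into $V$. Hence $K_2\circ K_1$ is an analytic self-map of $V$. It is not the identity, since it sends the boundary point $z$ into $V$. By the Schwarz lemma it has at most one fixed point in $V$.

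Our pair satisfies $\arg z_j\ge\arg z$, $K_1(z_1)=z_2$ and $K_2(z_2)=z_1$. So does the pair given by (F1). The two pairs therefore coincide. ∎

We now choose coordinates that stay regular as $\theta\to0$. Put
$$G(s)=\frac12\int_{-1}^1\frac{dt}{s-\theta t}=\frac1{2\theta}\log\frac{s+\theta}{s-\theta},\qquad G'(s)=-\frac1{s^2-\theta^2},$$
$$u_i=\frac{\tanh(\theta\xi_i)}\theta,\qquad k_i(s)=\mathbb E\frac{u_i}{1-su_i},\qquad \Phi_i(s)=s+(s^2-\theta^2)k_i(s).$$
For $0<\operatorname{Im}x<\pi/(2\theta)$, put
$$Z_\lambda(x)=\int\theta\coth(\theta(x-t))\,d\lambda(t)=\theta\big(1+2M_\mu(e^{2\theta x})\big).$$

We have $a_i=(1+\theta u_i)/(1-\theta u_i)$. For $z=(s+\theta)/(s-\theta)$ this gives
$$\theta\,\frac{z+a_i}{z-a_i}=\frac{s-\theta^2u_i}{1-su_i}.$$
Taking expectations, $\Phi_i(s)=\theta(1+2M_{\mu_i}(z))$. Thus $\Phi_i(s)=\zeta$ means $f_{\mu_i}(e^{2\theta G(s)})=e^{2\theta G(\zeta)}$. When no $\mu_i$ equals $\delta_0$, which is the case if $D<1$, Lemma 5 becomes:

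**Inversion principle.** *Suppose $s_i\in\mathbb C^-$ and $\Phi_i(s_i)=\zeta$ for all $i$. If*
$$x=G(\zeta)+\sum_i\big(G(s_i)-G(\zeta)\big)\tag{1}$$
*has $\operatorname{Im}x>0$, then $\operatorname{Im}x<\pi/(2\theta)$ and $Z_\lambda(x)=\zeta$.*

Let $\psi$ be the density of the absolutely continuous part of $\lambda$. Stieltjes inversion for $\mu$ and a change of variable give
$$\psi(x)=-\pi^{-1}\operatorname{Im}Z_\lambda(x+i0)\quad\text{for almost every real }x.\tag{2}$$

## 3. The limit curve and basic estimates

Put $H_0(\zeta)=\zeta+G(\zeta)$, $\zeta_*=\sqrt{1+\theta^2}$ and $J(\zeta)=\frac12\int_{-1}^1|\zeta-\theta t|^{-2}dt$. Then
$$\operatorname{Im}H_0(\zeta)=(1-J(\zeta))\operatorname{Im}\zeta,\qquad H_0'(\zeta)=\frac{\zeta^2-\zeta_*^2}{\zeta^2-\theta^2}.\tag{3}$$

Let $\zeta=v-iy$ with $y>0$. Then $2\theta yJ(\zeta)=\arg\frac{\zeta+\theta}{\zeta-\theta}\in(0,\pi)$, and this angle has cotangent $(v^2+y^2-\theta^2)/(2\theta y)$. So $J(\zeta)=1$ if and only if $2\theta y<\pi$ and
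$$v^2+h(y)^2=\zeta_*^2,\qquad\text{where }\ h(y)=y\Big(1+\frac{1-2\theta y\cot(2\theta y)}{y^2}\Big)^{1/2}.$$

The even function $1-t\cot t=t^2/3+\cdots$ has nonnegative Taylor coefficients and tends to infinity as $t\uparrow\pi$. Hence $h$ is an odd diffeomorphism from $\{|2\theta y|<\pi\}$ onto $\mathbb R$, with $h'\ge1$. It is jointly smooth in $(\theta,y)$, including at $\theta=0$. Define
$$y(\omega)=h^{-1}(\zeta_*\sin\omega),\qquad \zeta_0(\omega)=\zeta_*\cos\omega-iy(\omega),\qquad X_0(\omega)=H_0(\zeta_0(\omega))\in\mathbb R .$$

The curve $\zeta_0$ is regular, winds once clockwise around $[-\theta,\theta]$, and satisfies $\zeta_0(-\omega)=\overline{\zeta_0(\omega)}$. It depends smoothly on $\theta\in[0,\Theta]$. By compactness, its derivatives of each fixed order are bounded, $|\zeta_0'|\asymp1$, and its distance from $[-\theta,\theta]$ is at least $c$. By (3), and since $X_0(0)>0>X_0(\pi)$,
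$$y(\omega)\asymp|H_0'(\zeta_0(\omega))|\asymp-X_0'(\omega)\asymp\sin\omega\qquad(0<\omega<\pi).\tag{4}$$
By (F4), $\lambda_\theta$ is supported on $X_0([0,\pi])$, with density
$$\psi_0(X_0(\omega))=y(\omega)/\pi.\tag{5}$$

The following bound on the variation of $\arg(1-u\zeta_0)$ is what prevents a logarithmic loss in Theorem 1.

**Lemma 6.** For every real $u$,
$$\int_0^\pi\Big|\operatorname{Im}\frac{u\,\zeta_0'(\omega)}{1-u\,\zeta_0(\omega)}\Big|\,d\omega\le C.$$

*Proof.* Assume $u\ne0$ and put $v=1/u$. The integrand is at most
$$\frac{\zeta_*y\sin\omega+|y'|\,|v-\zeta_*\cos\omega|}{|v-\zeta_0|^2}.$$
For $0<\omega\le\pi/2$, the numerator is at most $C(\omega^2+|v-\zeta_*|)$. Also $|v-\zeta_0|\ge y\ge c\omega$ and $|v-\zeta_*|\le|v-\zeta_0|+C\omega$. So the denominator is at least $c(\omega^2+|v-\zeta_*|^2)$, and the integral over $(0,\pi/2]$ is bounded uniformly in $v$. The other half is symmetric. ∎

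Fix $N=N(\Theta)\ge1$ with $|\zeta_0|\le N$, and set $\varepsilon=1/(8N)$. If $|s|\le4N$ and $|\xi_i|\le\varepsilon$, then $|su_i|\le1/2$ and
$$\frac{u_i}{1-su_i}=\xi_i+s\xi_i^2+(s^2-\theta^2/3)\xi_i^3+O(\xi_i^4).$$
On the complementary event we use $|u_i/(1-su_i)|\le1/|\operatorname{Im}s|$ and $\mathbb P(|\xi_i|>\varepsilon)\le CQ_i$. Since $k_i'(s)=\mathbb E[u_i^2/(1-su_i)^2]$, we obtain, for nonreal $|s|\le4N$,
$$|k_i(s)|\le C\Big(\delta_i+\frac{Q_i}{|\operatorname{Im}s|}\Big),\qquad |k_i'(s)|\le C\Big(\delta_i+\frac{Q_i}{|\operatorname{Im}s|^2}\Big).\tag{6}$$

Put
$$\mathcal E(s)=\sum_ik_i(s)-s,\qquad \Pi(s)=A_1+(A_2-1)s+A_3(s^2-\theta^2/3).$$
The same expansion gives
$$\mathcal E(s)=\Pi(s)+O(Q)+\sum_i\mathbb E\Big[\frac{u_i}{1-su_i};\,|\xi_i|>\varepsilon\Big].\tag{7}$$
In particular $|\mathcal E(s)|\le CD/|\operatorname{Im}s|$. By (7), Lemma 6 and Fubini's theorem,
$$\int_0^\pi\big|\operatorname{Im}\big(\mathcal E(\zeta_0)\zeta_0'\big)\big|\,d\omega\le CD.\tag{8}$$

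## 4. Proof of Theorem 1

**Proposition 7.** There are constants $B,\kappa>0$ with the following property. Let $0<\omega<\pi$ and suppose $y=y(\omega)\ge BD^{1/3}$. Let $U$ be the disc $|x-X_0(\omega)|<\kappa y^2$.

Then $H_0$ has an analytic inverse $w$ on $U$, with $w(X_0(\omega))=\zeta_0(\omega)$ and $|w-\zeta_0(\omega)|\le y/4$. The function $Z_\lambda$ extends analytically from the upper half of $U$ to all of $U$, and there
$$Z_\lambda(x)=w(x)-\frac{\mathcal E(w(x))}{H_0'(w(x))}+O\Big(\frac\eta y+\frac{D^2}{y^5}\Big).\tag{9}$$

*Proof.* Write $\zeta_0=\zeta_0(\omega)$ and $\mathcal B_t=\{s:|s-\zeta_0|\le ty\}$. Since $y\le N$, taking $B$ large ensures $D<1$.

On $\mathcal B_{1/2}$ we have $|s|\le2N$, $\operatorname{Im}s\le-y/2$, and
$$\operatorname{dist}(s,[-\theta,\theta])\ge\tfrac12\operatorname{dist}(\zeta_0,[-\theta,\theta])\ge c.$$
So $G'$ and $G''$ are bounded there.

*Step 1: invert each $\Phi_i$.* By (6), on $\mathcal B_{1/2}$,
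$$|\Phi_i(s)-s|\le C(\delta_i+Q_i/y)\le C(D^{1/2}+D/y)\le CB^{-3/2}y.$$
Take $B$ large. By Rouché's theorem, for $\zeta\in\mathcal B_{1/3}$ the equation $\Phi_i(s)=\zeta$ has a unique solution $s_i=s_i(\zeta)\in\mathcal B_{1/2}$. It is analytic in $\zeta$, and $|s_i-\zeta|\le C(\delta_i+Q_i/y)$.

The equation says that $G'(s_i)(s_i-\zeta)=k_i(s_i)$. Taylor's formula at $s_i$ and (6) therefore give
$$G(s_i)-G(\zeta)=k_i(s_i)+O(|s_i-\zeta|^2)=k_i(\zeta)+O(\delta_i^2+Q_i^2/y^4).$$
Let $H(\zeta)$ be the right side of (1). Summing over $i$, on $\mathcal B_{1/3}$ we have
$$H=H_0+\mathcal E+O(\eta+D^2/y^4),\qquad |H-H_0|\le CD/y,\qquad |\mathcal E'|\le CD/y^2.\tag{10}$$
The second bound uses $D\le y^3$, and the third is Cauchy's estimate.

*Step 2: invert $H$.* By (4), there is a constant $t\in(0,1/4]$ such that $|H_0'(s)-H_0'(\zeta_0)|\le\frac12|H_0'(\zeta_0)|$ on $\mathcal B_t$. Hence, on $\mathcal B_t$,
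$$|H_0'|\asymp y,\qquad |H_0(s)-H_0(s')|\ge c_1y|s-s'|.$$

Put $\kappa=c_1t/2$ and let $x\in U$. By Rouché's theorem, $H_0-x$ has exactly one zero $w=w(x)$ in $\mathcal B_t$, and $|H_0-x|>\kappa y^2$ on $\partial\mathcal B_t$. For large $B$ we have $|H-H_0|\le CB^{-3}y^2<\kappa y^2$. So $H-x$ also has exactly one zero $\zeta=\zeta(x)$ in $\mathcal B_t$. Both zeros are analytic in $x$. By the inversion principle, $\zeta(x)=Z_\lambda(x)$ when $\operatorname{Im}x>0$.

*Step 3: expand.* Since $H_0(w)=H(\zeta)$,
$$c_1y|\zeta-w|\le|H_0(\zeta)-H(\zeta)|\le CD/y.$$
Thus $|\zeta-w|\le CD/y^2$. By (10),
$$0=H(\zeta)-H_0(w)=H_0'(w)(\zeta-w)+\mathcal E(w)+O(\eta+D^2/y^4).$$
Dividing by $H_0'(w)$ gives (9). ∎

**Upper bound.** The distances $d_K$ and $d_{TV}$ are the same for $(\nu,\nu_\theta)$ as for $(\lambda,\lambda_\theta)$. Since $\lambda_\theta$ is absolutely continuous,
$$d_{TV}(\lambda,\lambda_\theta)=\int(\psi_0-\psi)_+\,dx.$$
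This holds whether or not $\lambda$ has a singular part.

Substitute $x=X_0(\omega)$, and let $I=\{\omega\in(0,\pi):y(\omega)\ge BD^{1/3}\}$. By (4) and (5), the complement of $I$ contributes at most $C\int_{I^c}y^2\,d\omega\le CD$.

On $I$ use (2), (5), (9), and the fact that $X_0'=H_0'(\zeta_0)\zeta_0'$ is real. For almost every $\omega\in I$ they give
$$\pi\,|\psi-\psi_0|(X_0)\,|X_0'|\le\big|\operatorname{Im}(\mathcal E(\zeta_0)\zeta_0')\big|+C(\eta+D^2y^{-4}).$$
By (4), $\int_Iy^{-4}d\omega\le C/D$. Together with (8), this proves $d_{TV}\le CD$.

**Lower bounds.** For $D\le c$, Proposition 7 applies at $\omega=\pi/2$, where $y\asymp1$. For $j=1,2$ put
$$x^{(j)}=X_0(\pi/2)+ij\kappa y^2/4,\qquad w_j=w(x^{(j)}).$$
These points do not depend on the $\xi_i$. The four points $w_1,\bar w_1,w_2,\bar w_2$ are bounded. Their mutual distances are at least $c$, because $\operatorname{Im}w_j\le-3y/4$ and $H_0$ is Lipschitz on $\mathcal B_{1/4}$.

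First apply (9) and the upper bound to symmetric variables $\xi_i=\pm n^{-1/2}$, for which $D=2/n$. Letting $n\to\infty$ shows that $Z_{\lambda_\theta}(x^{(j)})=w_j$. For general $\xi_i$, (9) now gives
$$|\mathcal E(\bar w_j)|=|\mathcal E(w_j)|\le CS,\qquad S:=\max_j\big|Z_\lambda(x^{(j)})-Z_{\lambda_\theta}(x^{(j)})\big|+\eta+D^2.$$

The third divided difference of $\mathcal E$ at the four points is therefore $O(S)$. It equals
$$\sum_i\mathbb E\frac{u_i^4}{|1-w_1u_i|^2|1-w_2u_i|^2}\ \ge\ c\sum_i\mathbb E(u_i^4\wedge1)\ \ge\ cQ.$$
Hence $Q\le CS$. By (7), the quadratic polynomial $\Pi$ is $O(S)$ at the four points, so its coefficients are $O(S)$. Thus $D\le CS$. For small $D$, the term $D^2$ in $S$ can be absorbed into the left side.

Integration by parts gives
$$|Z_\lambda(x)-Z_{\lambda_\theta}(x)|\le d_K\int_{\mathbb R}\frac{\theta^2\,dt}{\sinh^2(\theta t)+\sin^2(\theta\operatorname{Im}x)}\le\frac{C\,d_K}{\operatorname{Im}x}.$$
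So $D\le C(d_K+\eta)$. Since $d_K\le d_{TV}\le CD$ and $\eta\le D$, the two-sided estimate follows.

Finally, $Z_\lambda(x)=\int\theta\frac{z+s^2}{z-s^2}\,d\nu(s)$ with $z=e^{2\theta x}\in\mathbb C^+$. The integrand is Lipschitz on $[0,\infty)$, so $D\le C_\theta(W_1+\eta)$. ∎

## 5. Proof of Theorem 2(a)

**Step 1: a global inverse.** Now $|\xi_i|\le\varepsilon$ almost surely. On the whole disc $|s|\le4N$, the $k_i$ are analytic, $|k_i|+|k_i'|\le C\delta_i$, and $|\mathcal E|\le CD$.

For small $D$ and $|\zeta|<3N$, Rouché's theorem gives a unique solution $s_i(\zeta)$ of $\Phi_i(s)=\zeta$ in this disc. It is analytic, and $|s_i-\zeta|\le C\delta_i$. Since $\Phi_i$ is real on the real axis and $|\Phi_i'-1|\le1/2$, the imaginary parts of $s_i$ and $\zeta$ have the same sign.

From $\zeta\mp\theta=(s_i\mp\theta)\big(1+(s_i\pm\theta)k_i(s_i)\big)$ we get, for nonreal $\zeta$,
$$G(s_i)-G(\zeta)=\frac12\int_{-1}^1\frac{k_i(s_i)\,dt}{1+(s_i+\theta t)k_i(s_i)}.$$
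Indeed, after multiplication by $2\theta$, both sides have the same exponential and have imaginary parts in $(-\pi,\pi)$.

The right side is analytic for $|\zeta|<3N$ and equals $k_i(\zeta)+O(\delta_i^2)$. So the right side of (1) is
$$H=H_0+F,$$
where $F$ is analytic on $|\zeta|<3N$, real on the real axis, and $|F|\le CD$.

**Step 2: the perturbed curve.** We have $\operatorname{Im}H=(1-J+F_1)\operatorname{Im}\zeta$, where
$$F_1(v+iy)=\int_0^1\operatorname{Re}F'(v+isy)\,ds.$$
The function $F_1$ is invariant under conjugation and is $O(D)$ in $C^2$ on $|\zeta|\le2N$.

On the curve $\zeta_0$ we have $J=1$. By (3) and (4), also $|\nabla J|=|H_0'|/|\operatorname{Im}\zeta|\asymp1$ there, and by continuity $|\nabla J|\asymp1$ at the two real points as well. Hence, for $|t|\le c$,
$$(1-J)\big(\zeta_0(\omega)+it\zeta_0'(\omega)\big)=t\,j(\omega,t),$$
where $|j|\ge c$ and $j$ has bounded $C^2$ norm.

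Consider the equation $t=-F_1(\zeta_0+it\zeta_0')/j(\omega,t)$. Its right side is $O(D)$ in $C^2$. By contraction and implicit differentiation, it has a unique small solution $t(\omega)$, and $\|t\|_{C^2}\le CD$. By uniqueness, $t$ is even and $2\pi$-periodic. Put
$$\zeta_1=\zeta_0+it\zeta_0',\qquad X_1=H\circ\zeta_1,\qquad y_1=-\operatorname{Im}\zeta_1.$$

Then $X_1$ is real and even, and $\|X_1-X_0\|_{C^2}+\|y_1-y\|_{C^1}\le CD$. The functions $X_1'-X_0'$ and $y_1-y$ are odd and $2\pi$-periodic, so they vanish at $0$ and $\pi$. They are therefore $O(D\sin\omega)$ on $(0,\pi)$. By (4),
$$X_1'=(1+O(D))X_0',\qquad y_1=(1+O(D))\,y.\tag{11}$$

**Step 3: the curve carries all the mass.** For $0<\omega<\pi$, (11) shows that $\zeta_1(\omega)\in\mathbb C^-$ and $H'(\zeta_1(\omega))\ne0$. Apply the inversion principle to the local inverse of $H$. With (2) this gives $\psi(X_1(\omega))=y_1(\omega)/\pi$ for almost every $\omega$.

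Put $m_1=y_1|X_1'|/\pi$ and $m_0=y|X_0'|/\pi$. By symmetry and the residue theorem on the clockwise curve $\zeta_1$,
$$\int_0^\pi m_1\,d\omega=\frac1{2\pi i}\oint_{\zeta_1}\zeta H'(\zeta)\,d\zeta=-\frac1{2\pi i}\oint_{\zeta_1}\frac{\zeta\,d\zeta}{\zeta^2-\theta^2}=1.$$
Thus $\lambda$ is exactly the image of $m_1\,d\omega$ under $X_1$. By (5), $\lambda_\theta$ is the image of $m_0\,d\omega$ under $X_0$.

**Step 4: coupling.** Let $d(\omega)=\min(\omega,\pi-\omega)$. We have $m_0\asymp d^2$ and $m_1=(1+O(D))m_0$, and both densities have mass one. So their distribution functions differ at $\omega$ by at most $CD\,d(\omega)^3$.

Within distance $d(\omega)/2$ of $\omega$ we have $m_0\ge c\,d(\omega)^2$. Hence the increasing transport from $m_1$ to $m_0$ moves $\omega$ by at most $CD\,d(\omega)$. Since $X_0$ is Lipschitz and $|X_1-X_0|\le CD$, we get $W_\infty(\lambda,\lambda_\theta)\le CD$.

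Both supports lie in $[-C,C]$, where $x\mapsto e^{\theta x}$ is $C$-Lipschitz. So $W_\infty(\nu,\nu_\theta)\le CD$ as well. ∎

## 6. Tails, and proof of Theorem 2(b), (c)

The next lemma is a variant of Kargin's support bound [Ka].

**Lemma 8.** Let $\rho_1,\dots,\rho_n$ be supported in $[0,L]$, with means 1 and variances $v_i$ satisfying $\sum_iv_i\le L$. Then $\rho=\boxtimes_i\rho_i$ is supported in $[0,15L]$.

*Proof.* Note that $L\ge1$. Let $|f|>8L$ and $|T-1|\le1/2$. By (F3),
$$|\beta_{\rho_i}(fT)-1|\le4v_i/|f|<1/2.$$
By Rouché's theorem, the equation $T=\beta_{\rho_i}(fT)$ has a unique solution $T_i(f)$ in this disc, analytic in $f$. The equation says that $f_{\rho_i}(fT_i)=f$.

By (F1), $\chi(f)=f\prod_iT_i(f)$ is the inverse of $f_\rho$ near infinity. Moreover,
$$|\chi(f)-f|\le|f|\big(e^{4L/|f|}-1\big)\le6L.$$
For $|z|>15L$, Rouché's theorem gives a unique solution $f(z)$ of $\chi(f)=z$ in $|f-z|<7L$. Then $1/(f(z)-1)$ continues $M_\rho$ analytically to $|z|>15L$. By Stieltjes inversion, $\rho$ has no mass there. ∎

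**Lemma 9.** Suppose $D\le c$ and $\tau_2\le1$. Put $\Sigma(t)=\sum_i\mathbb P(a_i>t)$ and $t_0=\max(2,e^{2\Theta})$. Then, for $t\ge t_0$,
$$\mu((Ct,\infty))\le\Sigma(t)\le C\mu((ct,\infty)).$$

*Proof.* Let $a_i^\pm=a_i$ on $\{a_i\le t\}$. On $\{a_i>t\}$ let $a_i^+=t$ and $a_i^-=1$. Let $m_i^\pm=\mathbb Ea_i^\pm$, and let $\mu^\pm$ be the $\boxtimes$-products of the laws of the $a_i^\pm$.

On $\{|\xi_i|\le\varepsilon\}$ we have $a_i^\pm-1=2\theta\xi_i+O(\xi_i^2)$. Elsewhere $|a_i^\pm-1|\le\min(t,1+a_i)$. Hence
$$m_i^\pm-1=2\theta\,\mathbb E\bar\xi_i+O\big(\mathbb E(\xi_i^2\wedge1)+\mathbb E[1+a_i;\,|\xi_i|>\varepsilon]\big).$$

The error terms have bounded sum, since $\sum_i\mathbb E(\xi_i^2\wedge1)\le1+D$ and $\tau_2\le1$. So $|\sum_i(m_i^\pm-1)|\le C$ and $\sum_i(m_i^\pm-1)^2\le C$. Also $m_i^\pm\ge e^{-2\Theta}(1-Q_i)\ge c$. It follows that
$$m_i^\pm\asymp1,\qquad\prod_im_i^\pm\asymp1.$$
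Furthermore,
$$\sum_i\operatorname{Var}(a_i^\pm)\le\sum_i\mathbb E(a_i^\pm-1)^2\le C+t\tau_2\le Ct.$$
Lemma 8, applied to the variables $a_i^\pm/m_i^\pm$, shows that $\mu^\pm$ is supported in $[0,C_1t]$. By (F2), $d_K(\mu,\mu^+)\le\Sigma(t)$. This proves the first inequality.

For the second, note that $m_i^+-m_i^-=(t-1)\mathbb P(a_i>t)$. Means multiply under $\boxtimes$, so the mean of $\mu^+$ exceeds that of $\mu^-$ by at least $c_2t\,\Sigma(t)$. On the other hand, $d_K(\mu^+,\mu^-)\le\Sigma(t)$. Splitting the following integral at $c_2t/2$ gives
$$c_2t\,\Sigma(t)\le\int_0^\infty\big[\mu^+((s,\infty))-\mu^-((s,\infty))\big]ds\le\tfrac12c_2t\,\Sigma(t)+C_1t\,\mu^+((c_2t/2,\infty)).$$
By (F2), $\mu^+$ is stochastically smaller than $\mu$. The second inequality follows. ∎

**Proof of Theorem 2(b), (c).** Replace $\xi_i$ by 0 on $\{|\xi_i|>\varepsilon\}$, and denote the resulting objects by primes. We have $|A_k'-A_k|\le P\le CQ$, $Q'\le Q$ and $\delta_i'\le C\delta_i$. So $D'\le CD$. Part (a) and (F2) give
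$$W_\infty(\nu',\nu_\theta)\le CD,\qquad d_K(\nu,\nu')\le P.$$

Choose a constant $R$ such that $\nu'$ and $\nu_\theta$ are supported in $[0,R]$. The quantile coupling and the inequality $|s-s'|^r\le|s^r-s'^r|$ for $s,s'\ge0$ give
$$W_r(\nu,\nu')^r\le\int_0^\infty rs^{r-1}\big|(\nu-\nu')((s,\infty))\big|\,ds\le R^rP+\int_R^\infty rs^{r-1}\nu((s,\infty))\,ds.\tag{12}$$

Since $\nu((R,\infty))\le P$, Hölder's inequality bounds the last integral by $\|\nu\|_p^rP^{1-r/p}$. As $P\le1$ for small $D$, this proves (c).

Now assume $\tau_2\le1$, and enlarge the constant $R$ if necessary. Lemma 9 gives $\nu((s,\infty))\le\Sigma(s^2/C)$ for $s\ge R$, with $s^2/C\ge t_0$. So the last integral in (12) is at most
$$C^{r/2}\sum_i\mathbb E[a_i^{r/2};\,a_i>t_0]\le C^{r/2}\tau_r.$$
Since $P\le\tau_r$, the upper bound in (b) follows.

For the lower bound, choose $L_*\ge t_0$ with $cL_*\ge4R^2$, where $c$ is the constant in the conclusion of Lemma 9. Integrating the second inequality of that lemma gives
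$$\sum_i\mathbb E[a_i^{r/2};\,a_i>L_*]\le C^r\int_{s>2R}s^r\,d\nu(s)\le(2C)^r\,W_r(\nu,\nu_\theta)^r.$$
The last step holds because any coupling must move mass at $s>2R$ by at least $s/2$. ∎

## 7. Proofs of Theorem 3 and Corollary 4

**Upper bounds in Theorem 3.** Let $t_i$ be a classical random variable with the law of $x_i/\sqrt n$. Define
$$\theta\xi_i=\log|g(t_i)|-b/n.$$
Then $\nu$ is the law of $e^{-b}|\pi_n|$. Near zero,
$$\log|g(t)|=(\operatorname{Re}g_1)t+(b/\sigma^2)t^2+O(|t|^{2+\gamma}).$$

Choose $t_*\in(0,1)$ so small that this expansion holds for $|t|\le t_*$, and that $|t_i|\le t_*$ implies $|\xi_i|\le\varepsilon$ for all large $n$. Then
$$\theta\bar\xi_i=(\operatorname{Re}g_1)t_i+b\,(t_i^2/\sigma^2-1/n)+O(|t_i|^{2+\gamma}),$$
$$\bar\xi_i^{\,2}=t_i^2/\sigma^2+O(|t_i|^{2+\gamma}+n^{-3/2}),\qquad |\xi_i|^3\wedge1=O(|t_i|^{2+\gamma}+n^{-3}).$$
For $|t_i|\le t_*$ these follow from the expansion. For $|t_i|>t_*$ every term in them is $O(|t_i|^{2+\gamma})$.

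Taking expectations, and using Markov's inequality for $P$, we get
$$D=O(n^{-\gamma/2}),\qquad\eta=O(1/n),\qquad P=O(n^{1-q/2}).$$

- Items 1 and 2 follow from Theorem 1 and Theorem 2(c).
- In item 3, $1+a_i^{\max(r,2)/2}\le C|t_i|^q$ on $\{|t_i|>t_*\}$. So $\tau_2+\tau_r=O(n^{1-q/2})$, and Theorem 2(b) applies.
- In item 4, $\tau_2+\tau_r=O(ne^{-\alpha t_*\sqrt n/2})$, and Theorem 2(b) applies again.
- In item 5, $P=0$ for large $n$, and Theorem 2(a) applies.

**Sharpness.** Let the $x_i$ be symmetric with values $\pm1$. Let $g(t)=\exp(t+|t|^{2+\gamma})$ on $[-1,1]$, extended to a compactly supported $C^{2,\gamma}$ function. All hypotheses of [BGT] and of Theorem 3 hold.

Here $\theta=1$, $b=0$ and $\xi_i=\pm n^{-1/2}+n^{-1-\gamma/2}$. So $A_1=n^{-\gamma/2}$ for large $n$, while $\eta=O(1/n)$. By Theorem 1, both $d_K$ and $W_1$ are at least $cn^{-\gamma/2}$. The same then holds for $d_{TV}$ and every $W_r$. Also $\|\pi_n\|$ is bounded, by item 5. Thus $\gamma/2$ is optimal in all five items.

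More smoothness does not in general improve on $n^{-1/2}$. For $g=\exp$ and identically distributed $x_i$ with finite nonzero third moment, $|A_3|\asymp n^{-1/2}$.

For the second exponent in item 3, take $g(t)=1+t$ and $q'>q\ge\max(r,3)$. Let the $x_i$ be identically distributed and symmetric, with tails of exact order $s^{-q'}$. The lower bound in Theorem 2(b) gives $W_r\ge cn^{-(q'-2)/(2r)}$. Since $q'$ may be arbitrarily close to $q$, the exponent $(q-2)/(2r)$ cannot be increased. ∎

**Proof of Corollary 4.** Centring gives $|\mathbb E\bar\xi_i|\le\mathbb E[|\xi_i|;|\xi_i|>1]$. So each of $\sum_i|\mathbb E\bar\xi_i|$, $|A_2-1|$, $|A_3|$ and $Q$ is at most $\Lambda$. By Jensen's inequality, $\delta_i^2\le2|\mathbb E\bar\xi_i|+2Q_i$. Hence $D\le8\Lambda$, and Theorem 1 gives the first claim.

Now take $\Theta=1$, keep the $\xi_i$ fixed, and let $\theta\downarrow0$. For bounded free self-adjoint $y_i$,
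$$\frac1{2\theta}\log\big|e^{\theta y_1}\cdots e^{\theta y_n}\big|^2\longrightarrow y_1+\dots+y_n\quad\text{in norm}.$$
So $\lambda\to\lambda_1\boxplus\cdots\boxplus\lambda_n$ weakly when the $\xi_i$ are bounded. Truncation and (F2), whose error bound is uniform in $\theta$, extend this to all real $\xi_i$. Also $\mathrm{sc}\boxplus\mathrm{Unif}[-\theta,\theta]\to\mathrm{sc}$ weakly.

Total variation is jointly lower semicontinuous under weak convergence, and the bound $C\Lambda$ does not depend on $\theta$. The second claim follows. ∎

**Remark 10 (the normalisation in [BGT] for $r\ge7$).** With only slightly more than six moments, the ratio $W_r/(1+\|\pi_n\|_{r+1})^{6/r}$ need not be bounded.

Take $g(t)=1+t+t^2/2$ and $q>6$ close to 6. Let $x_n$ be symmetric with variance 1. Let it equal $\pm T\sqrt n$ with total probability $(T\sqrt n)^{-q}$, and have modulus at most 2 otherwise, where $T=T_n$ is large. The hypotheses of [BGT] hold.

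Fix $n$ and $x_1,\dots,x_{n-1}$. Since $g\ge1/2$, the first $n-1$ factors are bounded and boundedly invertible. So, as $T\to\infty$, we have $\|\pi_n\|_s\asymp T^{2-q/s}$ for $s\ge7$. Also $W_r\ge\|\pi_n\|_r-C$. The $r$-th power of the ratio is therefore at least a constant times
$$T^{\,2r-q-12+6q/(r+1)}.$$
The exponent is positive for $r\ge7$ and $q$ close to 6. Choosing the $T_n$ successively large makes the ratio tend to infinity. Hence either the normalisation or the hypotheses must change for such $r$, as they do in items 2–4 of Theorem 3.

## References

- [AWZ] M. Anshelevich, J.-C. Wang, P. Zhong, *Local limit theorems for multiplicative free convolutions*, arXiv:1312.2487.
- [BGT] M. Banna, N. Gilliers, P.-L. Tseng, *Rates of convergence in the free multiplicative central limit theorem*, arXiv:2505.18348.
- [BB] S. Belinschi, H. Bercovici, *A new approach to subordination results in free probability*, J. Anal. Math. 101 (2007), 357–365.
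- [BHWZ] H. Bercovici, C.-W. Ho, J.-C. Wang, P. Zhong, *Superconvergence in free probability limit theorems for arbitrary triangular arrays*, arXiv:2202.02240.
- [BV1] H. Bercovici, D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993), 733–773.
- [BV2] H. Bercovici, D. Voiculescu, *Superconvergence to the central limit and failure of the Cramér theorem for free random variables*, Probab. Theory Related Fields 103 (1995), 215–222.
- [B1] P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997), 705–718.
- [B2] P. Biane, *Processes with free increments*, Math. Z. 227 (1998), 143–174.
- [CG1] G. Chistyakov, F. Götze, *Limit theorems in free probability theory. I*, Ann. Probab. 36 (2008), 54–90.
- [CG2] G. Chistyakov, F. Götze, *Asymptotic expansions in the CLT in free probability*, arXiv:1109.4844.
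- [HB] P. Hall, A. D. Barbour, *Reversing the Berry–Esseen inequality*, Proc. Amer. Math. Soc. 90 (1984), 107–110.
- [Ho] K.-P. Ho, *Central limit for the product of free random variables*, arXiv:1101.5220.
- [Ka] V. Kargin, *On asymptotic growth of the support of free multiplicative convolutions*, Electron. Commun. Probab. 13 (2008), 415–421.
- [MS] M. Maejima, N. Sakuma, *The Berry–Esseen estimate in the free central limit theorem*, arXiv:2608.05866.
- [Ne] L. Neufeld, *Weighted sums and Berry–Esseen type estimates in free probability theory*, Probab. Theory Related Fields 190 (2024), 803–879.
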